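# Exact long time entanglement entropy of coupled single-mode Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the saturation value of the entanglement entropy between two coupled single-mode condensates, up to an error that vanishes for large particle number $N$. For generic interaction strength it equals $\log(N/2)+h-1+\gamma$, where $h$ is the entropy of the classical time-weighted distribution, given in closed form, and $\gamma$ is Euler's constant. The entropy stays close to this value at most times. On the separatrix of self-trapping the infinite time value is instead $\frac78\log N+\log\log N$ plus an explicit crossover function. Away from the separatrix we also treat finite averaging times, including the self-trapped plateau that precedes tunneling. No random phase assumption is made: we prove that, for transcendental interaction strength, the spectrum has no resonances of any order at any $N$.

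## I. Introduction

The entanglement entropy of a closed system can settle to a stationary value although the state never stops evolving. Two coupled condensates are among the simplest systems where this happens. In the Schwinger representation, $N$ bosons with tunneling $J$ and repulsion $U$ form a spin $j=N/2$. In units $2J=1$,

$$\hat H=-\hat S_x+\frac{\alpha}{N}\hat S_z^2,\qquad \alpha=\frac{NU}{2J}>0. \tag{1}$$

If $P_t(m)$ is the probability of $\hat S_z=m$ at time $t$, the entanglement entropy of the two modes is

$$\mathcal S(t)=\mathcal S[P_t]=-\sum_m P_t(m)\log P_t(m).$$

The initial state is a spin coherent state along a unit vector $\vec\Omega$.

Lovas, Fortágh, Demler and Zaránd [1] studied the time average of $\mathcal S(t)$ numerically. They found a value proportional to $\log N$, with a jump of $\log 2$ at the self-trapping transition. They described it by a classical distribution uniform in arc length, with a fitted additive constant. For smooth observables, Mathew and Tiesinga [2] and Kelly, Timmermans and Tsai [3] showed that the slow motion near the unstable fixed point controls long time averages at the separatrix. Kidd, Safavi-Naini and Corney [4] simulated the entanglement near that point. Bardin, Minguzzi and Salasnich [5] showed that self-trapping ends after a finite time at every finite $N$.

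On the general side, Mark et al. [6] showed that measurement probabilities fluctuate in time according to the Porter-Thomas law, provided that the spectrum has no resonances and many eigenstates contribute to each outcome. This law lowers a Shannon entropy by $1-\gamma$, as for random states [7]. The absence of high order resonances is usually assumed [6,8]. For the integrable model (1), whose levels are locally almost equidistant, it is far from obvious.

Here we prove both conditions for (1) and compute the entropy without free parameters. We write $\mathcal S(t)\simeq s_N$ if the time average of $|\mathcal S(t)-s_N|$ tends to zero as $N\to\infty$. This fixes the mean entropy and also shows that its fluctuations vanish.

Let $\varepsilon_0=-\Omega_x+\alpha\Omega_z^2/2$ be the classical energy. We call a fixed initial point *regular* if it is non-trapped ($|\varepsilon_0|<1$) or trapped ($\alpha>1$ and $1<\varepsilon_0<(\alpha+1/\alpha)/2$). Our results are the following.

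**(A) Regular trajectories.** For every transcendental $\alpha$, with the average taken over infinite time,

$$\mathcal S(t)\simeq\log\frac N2+h(\varepsilon_0)-1+\gamma, \tag{2}$$

where $h$ is given by Eqs. (5) and (6).

**(B) Separatrix.** Let $\alpha>1$ be transcendental. Let $\vec\Omega$ tend to a point of the separatrix $\varepsilon_0=1$ where the classical speed $\sigma=|\partial_t\vec\Omega|$ is nonzero, in such a way that $\sqrt N(\varepsilon_0-1)/\sigma\to b\in\mathbb R$. Then, over infinite time,

$$\mathcal S(t)\simeq\frac78\log N+\log\log N+\frac14\log\frac{\sigma}{32\alpha^2}+\frac{\ell(b)}4-1+\gamma, \tag{3}$$

$$\ell(b)=\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\log|\xi+b|,\qquad \ell(0)=-\frac{\gamma+\log2}{2}.$$

**(C) Finite times.** For almost every $\alpha$ the following holds at all regular initial points. Average over $[0,T]$, where $\log T/\log N\to\infty$, however slowly. For non-trapped states Eq. (2) remains valid. For trapped states with $\log T=o(N)$, it holds with $\log2$ subtracted from the right hand side.

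Section II computes the classical entropy, and Sec. III excludes resonances. Section IV derives (A)–(C), using estimates proved in the Appendices. Section V compares with Ref. [1], and Sec. VI concludes.

## II. Semiclassical dynamics

The classical spin conserves $\varepsilon=-\Omega_x+\alpha z^2/2$, where $z=\Omega_z$, and obeys $\partial_tz=-\Omega_y$. Hence

$$(\partial_tz)^2=Q_\varepsilon(z)=1-z^2-\Big(\frac{\alpha z^2}2-\varepsilon\Big)^2=\frac{\alpha^2}4(\zeta_+-z^2)(z^2-\zeta_-),$$

with $\zeta_\pm=2(\alpha\varepsilon-1\pm R)/\alpha^2$ and $R=\sqrt{\alpha^2-2\alpha\varepsilon+1}$. The invariant measure weights each part of a trajectory by the time spent there. On the set $Q_\varepsilon>0$ it gives the density

$$\rho_\varepsilon(z)=\frac1{Z\sqrt{Q_\varepsilon(z)}},\qquad Z=\int_{Q_\varepsilon>0}\frac{dz}{\sqrt{Q_\varepsilon}}. \tag{4}$$

For trapped energies both mirror trajectories are included. We define $h(\varepsilon)=-\int\rho_\varepsilon\log\rho_\varepsilon\,dz$.

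The motion is given by Jacobi functions of a variable $u$ proportional to time [9]. Let $k$ be the modulus, $k'=\sqrt{1-k^2}$, and $K,K'$ the complete elliptic integrals. Averages over $0<u<K$ satisfy [10]

$$\langle\log\mathrm{sn}\rangle=-\frac{\log k}2-\frac{\pi K'}{4K},\quad \langle\log\mathrm{cn}\rangle=\frac12\log\frac{k'}k-\frac{\pi K'}{4K},\quad\langle\log\mathrm{dn}\rangle=\frac{\log k'}2 .$$

In both regimes $h=\log 2K+\langle\log|dz/du|\rangle$. Non-trapped trajectories have $z=\sqrt{\zeta_+}\,\mathrm{cn}\,u$, so

$$h=\log\Big(\frac{4K}\alpha\sqrt{Rkk'}\Big)-\frac{\pi K'}{4K},\qquad k^2=\frac{\alpha\varepsilon-1+R}{2R}. \tag{5}$$

Trapped trajectories have $z=\pm\sqrt{\zeta_+}\,\mathrm{dn}\,u$, so

$$h=\log\Big(\frac{4K}\alpha\sqrt{Rk'}\Big)-\frac{\pi K'}{2K},\qquad k^2=\frac{2R}{\alpha\varepsilon-1+R}. \tag{6}$$

Near the separatrix put $\Delta=\varepsilon-1$. On both sides $R\to\alpha-1$, $k'^2\sim\alpha^2|\Delta|/[2(\alpha-1)^2]$ and $K=\frac12\log(1/|\Delta|)+O(1)$. Both formulas reduce to

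$$h=\frac14\log\frac{|\Delta|}{2\alpha^2}+\log\Big(2\log\frac1{|\Delta|}\Big)+O\Big(\frac1{|\log|\Delta||}\Big). \tag{7}$$

Thus $h\to-\infty$ at the separatrix, because the spin lingers near $z=0$.

## III. Dephasing and absence of resonances

Put $g=\alpha/N$. In the $\hat S_z$ basis $\hat H$ is tridiagonal with nonzero off-diagonal elements. Its eigenvalues $E_n(g)$ are therefore simple and analytic for all real $g$. We label them by $E_n(0)=n=-j,\dots,j$.

**No-resonance theorem.** *Let $N\ge1$ and let $\alpha$ be transcendental. If integers $\nu_n$ satisfy $\sum\nu_n=0$ and $\sum\nu_nE_n=0$, then all $\nu_n$ vanish.*

The main step is to show that

$$E_n(g)=n+\sum_{r\ge1}g^rp_r(n), \tag{8}$$

where each $p_r$ is a polynomial of degree *exactly* $r+1$.

Let $X=-\hat S_x$, with ladder operators $L_\pm$ such that $\hat S_z=(L_++L_-)/2$. We work in the algebra defined by

$$[X,L_\pm]=\pm L_\pm,\qquad L_\pm L_\mp=j(j+1)-X^2\pm X.$$

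It has the basis $L_\pm^aX^p$, and we call $a+p$ the degree. A commutator of elements of degrees $d$ and $d'$ has degree at most $d+d'-1$.

Since $[X,L_\pm^aX^p]=\pm aL_\pm^aX^p$, all terms with $a\ne0$ can be removed from $\hat H$, order by order, by conjugation with $\exp(g^rW_r)$. By induction, $W_r$ and all terms of order $g^r$ have degree at most $r+1$. What remains is $X+\sum g^rp_r(X)$. This gives Eq. (8) with $\deg p_r\le r+1$.

Let $\lambda_r$ be the coefficient of $X^{r+1}$ in $p_r$. On terms of top degree, the substitution $X\to I$, $L_\pm\to iIe^{\pm i\phi}$ turns products into products and commutators into Poisson brackets. So $\mathcal E=I+\sum\lambda_rg^rI^{r+1}$ is the classical normal form of $I-gI^2\cos^2\phi$. The formal canonical transformations preserve $\oint I\,d\phi$, so the inverse of this normal form is the action,

$$\mathcal I(\mathcal E)=\oint\frac{I\,d\phi}{2\pi}=\sum_{r\ge0}\frac1{r+1}\binom{2r}r^2\Big(\frac g4\Big)^r\mathcal E^{r+1}.$$

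Here we solved the quadratic equation for $I$ by the Catalan series and averaged $\cos^{2r}\phi$.

This series is known in combinatorics. Bousquet-Mélou and Elvey Price [11, Theorem 1.2] proved that the inverse of $\tau=\sum_{r\ge0}\frac1{r+1}\binom{2r}r^2Y^{r+1}$ is

$$Y=\tau-2\tau^2-4\sum_{r\ge1}o_r\tau^{r+2},$$

where $o_r=1,5,33,\dots$ counts rooted planar Eulerian orientations with $r$ edges. A directed cycle is one such orientation, so $o_r\ge1$. With $\tau=g\mathcal I/4$ and $Y=g\mathcal E/4$ we obtain

$$\lambda_1=-\tfrac12,\qquad\lambda_r=-o_{r-1}/4^{r-1}\ne0\quad(r\ge2).$$

Now consider $D(g)=\sum\nu_nE_n(g)$. The characteristic polynomial of $\hat H$ has coefficients in $\mathbb Q[g]$, so $D$ is algebraic over $\mathbb Q(g)$. If $D\not\equiv0$, its minimal polynomial has a nonzero constant coefficient in $\mathbb Q[g]$, and this coefficient vanishes at every zero of $D$. A transcendental zero therefore forces $D\equiv0$. (A similar reduction is used for gap degeneracies in Ref. [12].)

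By Eq. (8), $\sum\nu_np(n)=0$ then holds for $p=1,n,p_1,p_2,\dots$. These span all polynomials, so $\nu=0$. This proves the theorem.

## IV. Long time limit of entropy and equilibration

Below, $c$ and $C$ are positive constants independent of $N$, which may change from line to line, and $a\lesssim a'$ means $a\le Ca'$. Let $\hbar=2/(N+1)$ be the effective Planck constant, and put $z_m=\hbar m$ and $\varepsilon_n=\hbar E_n$. Let $u_n(m)$ be the real normalized eigenvectors and $w_n$ their weights in the initial state.

Appendix A shows that the distribution function of $\sqrt N(\varepsilon_n-\varepsilon_0)/\sigma$ is uniformly within $O(N^{-1/8})$ of the standard normal one. Hence the window

$$\mathcal W=\{n:\ |\varepsilon_n-\varepsilon_0|\le N^{-0.45},\ |\varepsilon_n-1|\ge N^{-0.55}\}$$

carries weight $1-O(N^{-c})$, and

$$\sum_{|\varepsilon_n-\varepsilon|\le N^{-0.6}}w_n\lesssim N^{-c}\quad\text{for every }\varepsilon. \tag{9}$$

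We use the following continuity property. If two probability densities on $[-1,1]$ are within $N^{-c}$ in $L^1$, and both have $\int\rho^{3/2}\le N^C$, their entropies differ by $o(1)$. Indeed, values above a large power of $N$ or below $1/N$ contribute $o(1)$, and in between $x\log x$ has Lipschitz constant $O(\log N)$. The same applies to distributions $P(m)$, viewed as step functions $P/\hbar$.

We may therefore project the initial state on $\mathcal W$ and normalize it. This changes $\mathcal S(t)$ by $o(1)$, uniformly in $t$.

For any weights supported in $\mathcal W$ and obeying (9), Appendix B shows that $\bar P(m)=\sum_nw_nu_n(m)^2$ satisfies

$$\|\bar P/\hbar-\bar\rho\|_{L^1}\lesssim N^{-c},\qquad\bar\rho=\sum_nw_n\rho_{\varepsilon_n}, \tag{10}$$

$$\sum_m\max_n\,w_nu_n(m)^2\lesssim N^{-c}. \tag{11}$$

In (10) the classical densities are evaluated at $\tilde\alpha=\alpha(1+1/N)$. All classical estimates are locally uniform in $\alpha$, so this shift does not affect the limits.

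### A. The interference correction

Assume that, for each fixed $s$,

$$\overline{\exp\big(-it\textstyle\sum\nu_nE_n\big)}=O(N^{-M})\quad\text{for every }M, \tag{12}$$

uniformly over nonzero integer vectors $\nu$ on the occupied levels with $\sum\nu_n=0$ and $\sum|\nu_n|\le2s$. The bar is the time average. For infinite time and transcendental $\alpha$, the left hand side is zero by Sec. III. We show that (9), (11) and (12) imply

$$\mathcal S(t)\simeq\mathcal S[\bar P]-1+\gamma. \tag{13}$$

Sites with $\bar P(m)=0$ are never occupied and are omitted. With $X_m=P_t(m)/\bar P(m)$ we have the identity

$$\mathcal S(t)=\mathcal S[\bar P]-\sum_m(P_t-\bar P)\log\bar P-\sum_m\bar P\,X_m\log X_m. \tag{14}$$

Each $X_m$ is the squared modulus of a sum of phase factors with coefficients $\beta_n(m)=u_n(m)\sqrt{w_n/\bar P(m)}$, where $\sum_n\beta_n^2=1$. By (12), every fixed joint moment of the $X_m$ equals its value for independent uniform phases, up to $O(N^{-M})$.

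For the second term in (14), let $\Lambda$ be multiplication by $\log\bar P$. Up to $o(1)$, the mean square of this term is

$$\sum_{n\ne n'}w_nw_{n'}|\langle u_n|\Lambda|u_{n'}\rangle|^2\le\big(\max_nw_n\big)\sum_m\bar P\log^2\bar P\lesssim N^{-c}\log^2N .$$

For the last term we use the moment method, as in Ref. [6]. Draw $m$ and $m'$ independently from $\bar P$. By (11), $\max_n\beta_n(m)^2\to0$ in probability. The correlation $\sum_n\beta_n(m)\beta_n(m')$ also tends to zero in probability, since by orthonormality its mean square is $\sum_nw_n^2$.

Along such pairs and for independent phases, Lindeberg's theorem shows that the two amplitudes become independent complex Gaussians. The $s$-th moment of $X_m$ is at most $s!$, so all moments converge too. By (12) the same moment limits hold for the time average. They determine the limit law: $X_m$ and $X_{m'}$ become independent exponential variables of mean one.

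The bound $(X\log X)^2\lesssim1+X^4$ controls the exceptional pairs. Hence the last sum in (14) converges in mean square to $\int_0^\infty x\log x\,e^{-x}dx=1-\gamma$. This proves (13).

### B. Regular trajectories

By (10) and continuity,

$$\mathcal S[\bar P]=\log\frac N2-\int\bar\rho\log\bar\rho\,dz+o(1). \tag{15}$$

At a regular energy the zeros of $Q_\varepsilon$ are simple, so $\|\rho_{\varepsilon_n}-\rho_{\varepsilon_0}\|_{L^1}\lesssim|\varepsilon_n-\varepsilon_0|^{1/2}$. The entropy of $\bar\rho$ therefore tends to $h(\varepsilon_0)$. Together with (13), this proves (A).

### C. The separatrix

Here the densities $\rho_{\varepsilon_n}$ vary appreciably across the window, so we must bound the entropy of mixing. For any density $\rho_*$,

$$0\le-\int\bar\rho\log\bar\rho-\sum_nw_nh(\varepsilon_n)\le\sum_nw_n\int\rho_{\varepsilon_n}\log\frac{\rho_{\varepsilon_n}}{\rho_*}. \tag{16}$$

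Choose $\rho_*=Z_*^{-1}(|Q_1|+N^{-1/2})^{-1/2}$ on $[-1,1]$, and write $\Delta=\sigma\eta/\sqrt N$. Near the origin $Q_\varepsilon\approx(\alpha-1)z^2-2\Delta$, which gives

$$Z=\frac{\log(1/|\Delta|)}{\sqrt{\alpha-1}}+O(1),\qquad Z_*=\frac{\log\sqrt N}{\sqrt{\alpha-1}}+O(1).$$

Since $|Q_1-Q_\varepsilon|\lesssim|\Delta|$, each integral on the right of (16) is at most

$$\log\frac{Z_*}Z+\frac1{2Z}\int_{Q_\varepsilon>0}\log\Big(1+C\,\frac{|\Delta|+N^{-1/2}}{Q_\varepsilon}\Big)\frac{dz}{\sqrt{Q_\varepsilon}}\lesssim\frac{1+\log^2|\eta|}{\log N}.$$

The last step follows by rescaling $z$ by $\sqrt{|\Delta|}$ near the origin. The rest of the integral is $O(1)$.

On the window, $\log|\eta|$ and its square have total variation $O(\log^2N)$. By Appendix A their averages over $w_n$ converge to Gaussian averages with $\eta=\xi+b$. So the entropy of mixing vanishes, and Eq. (7) gives

$$-\int\bar\rho\log\bar\rho=-\frac18\log N+\log\log N+\frac14\log\frac\sigma{2\alpha^2}+\frac{\ell(b)}4+o(1).$$

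With (13) and (15), this proves (B).

The calculation of $\mathcal S[\bar P]$ needs no arithmetic condition on $\alpha$. Since the spectrum is simple, concavity bounds the infinite time average of $\mathcal S(t)$ by $\mathcal S[\bar P]$. Thus for *every* $\alpha>1$ the mean entropy on the separatrix is at most $\frac78\log N+\log\log N+O(1)$.

### D. Finite times and the self-trapped plateau

Appendix C proves the following for almost every $\alpha$ and every regular $\varepsilon_0$. For each $s$ there is an exponent $C_s$ such that, for large $N$,

$$\Big|\sum\nu_nE_n\Big|\ge N^{-C_s} \tag{17}$$

for all nonzero integer $\nu$ supported in $\mathcal W$ with $\sum\nu_n=0$ and $\sum|\nu_n|\le2s$. In the trapped case $\nu$ is restricted to levels that are even under the reflection $\Pi:m\to-m$. When $\log T/\log N\to\infty$, Eq. (17) implies (12). This proves (C) for non-trapped states.

Consider a trapped state with, say, $\Omega_z>0$. After projection on $\mathcal W$, its probability on $m\le0$ is $O(N^{-c})$. By Eq. (B3) all occupied eigenvectors are exponentially small near $m=0$, and so is the probability current there. The probability on $m\le0$ thus stays $O(N^{-c})$ as long as $\log T=o(N)$.

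The normalized state proportional to $(1+\Pi)\psi(t)$ then has the distribution $[P_t(m)+P_t(-m)]/2$, up to $O(N^{-c})$ in $\ell^1$. Its entropy is $\mathcal S(t)+\log2+o(1)$. It occupies only even levels, with weights at most $3w_n$. So (9)–(12) hold for it, and it obeys Eq. (2). This completes the proof of (C).

## V. Comparison with the microcanonical fit

The initial states of Ref. [1] have $\vec\Omega=(\sin\theta,0,\cos\theta)$, so that $\varepsilon_0=\frac\alpha2\cos^2\theta-\sin\theta$ and $\sigma=|\cos\theta\,(1+\alpha\sin\theta)|$. Our results change the picture given there in three ways.

First, the classical weight is time rather than arc length. The two differ by the speed, which vanishes at the unstable fixed point.

Second, the additive constant is fixed at $\log(N/2)-1+\gamma$. For $N=3000$ this is $6.89$, close to the value $7.0$ fitted with the arc length weight. The term $-1+\gamma$ is an interference effect that survives at large $N$. Observing it requires number counting with single-atom resolution.

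Third, the jump of $\log2$ lies inside a dip. By (C) and Eq. (7), the plateaus at energies $1\pm|\Delta|$ differ by $\log 2$ as $\Delta\to0$, but both decrease like $\frac14\log|\Delta|$. Over infinite time the jump disappears and the dip remains, with depth $\frac18\log N-\log\log N+O(1)$. This depth grows very slowly, so the dip need not be visible at $N=3000$.

## VI. Conclusions

For generic coupling, we have obtained the stationary entanglement entropy of two coupled condensates including its constant term, and shown that the entropy concentrates at that value. The infinite time results cover every coherent initial state except the classical fixed points. The no-resonance theorem holds at every $N$, so it also supplies the spectral hypothesis of Refs. [6,8] for this interacting model.

Our finite time result needs $T$ to grow faster than every power of $N$, and does not cover the separatrix. We have not shown that Eq. (2) already holds just after the dephasing time of order $\sqrt N$.

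## Appendix A: Energy distribution of the initial state

Write $\hat H=\hat H_0+\hat V$ with $\hat V=(\alpha/N)(\hat S_z-j\Omega_z)^2$. Up to a constant, $\hat H_0=\vec B\cdot\hat{\vec S}$ with $\vec B=(-1,0,\alpha\Omega_z)$. In the coherent state, $\hat H_0$ is a sum of $N$ independent, identically distributed bounded variables. Its mean is $j\varepsilon_0$ and its variance is $N\sigma^2/4$, where $\sigma=|\vec B\times\vec\Omega|$.

The state $e^{-it\hat H_0}|\vec\Omega\rangle$ is coherent, at distance $O(|t|)$ from $\vec\Omega$. The fourth moment of the binomial distribution gives $\|\hat Ve^{-it\hat H_0}|\vec\Omega\rangle\|\lesssim1+Nt^2$. By Duhamel's formula,

$$\|(e^{-it\hat H}-e^{-it\hat H_0})|\vec\Omega\rangle\|\lesssim|t|+N|t|^3 .$$

For $|\tau|\le N^{1/8}$, the characteristic function of $2(\hat H-j\varepsilon_0)/(\sigma\sqrt N)$ is therefore $e^{-\tau^2/2}+O\big((|\tau|+|\tau|^3)/\sqrt N\big)$. Esseen's smoothing inequality [13] with cutoff $N^{1/8}$ bounds the distance between the distribution functions by $O(N^{-1/8})$. Replacing $E_n/j$ by $\varepsilon_n$ shifts the standardized variable by only $O(N^{-1/2})$.

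## Appendix B: Time averaged distribution of $\hat S_z$

We need a discrete WKB approximation [14] whose errors are uniform up to distance $N^{-0.55}$ from the separatrix. We adapt two standard tools, a Turán-type identity [15] and Prüfer variables [16]. In this appendix $\alpha$ stands for $\tilde\alpha$.

Fix $n\in\mathcal W$ and write $u_m=u_n(m)$, $\varepsilon=\varepsilon_n=1+\Delta$ and $Q=Q_\varepsilon$. The eigenvalue equation is exactly

$$a_mu_{m+1}+a_{m-1}u_{m-1}=\tfrac12(x_m+x_{m-1})u_m, \tag{B1}$$

$$a_m=\tfrac12\sqrt{1-(z_m+\hbar/2)^2},\qquad x_m=\tfrac\alpha2z_mz_{m+1}-\varepsilon .$$

Let $\delta=N^{-0.6}$ and $G=\{m:Q(z_m)\ge\delta\}$. Since $\delta\ll|\Delta|$, the set $G$ is one interval for non-trapped energies and two mirror intervals for trapped ones.

We repeatedly use summation by parts. With $\Gamma_m=b_m/(e^{i(\Theta_{m+1}-\Theta_m)}-1)$,

$$\Big|\sum b_me^{i\Theta_m}\Big|\le2\sup|\Gamma|+\sum|\Gamma_{m+1}-\Gamma_m|. \tag{B2}$$

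If $\Gamma$ is a piecewise algebraic function of $z_m$ of bounded degree, its real and imaginary parts have boundedly many monotone pieces. The right hand side is then $\lesssim\sup|\Gamma|$.

**1. Inside $G$.** Define $v_m>0$ and $\kappa_m\in(0,\pi)$ by $2a_me^{i\kappa_m}=x_m+iv_m$. Then $v_m^2=Q(z_m)+O(\hbar)$ and $\sin\kappa_m\ge v_m$. Put

$$y_m=2a_mv_m^{-1/2}(u_{m+1}-e^{-i\kappa_m}u_m),\qquad\text{so that}\quad u_m=v_m^{-1/2}\,\mathrm{Im}\,y_m .$$

Write $y_m=A_me^{i\Phi_m}$ with $\Phi_{m+1}-\Phi_m=\kappa_m$, and let $r_m=\frac12\log(v_m/v_{m-1})$. Equation (B1) becomes

$$A_m=A_{m-1}\cosh r_m-A_{m-1}^*\,e^{-2i\Phi_m}\sinh r_m .$$

Here $|r_m|\lesssim\hbar/\delta$ and $\sum|r_m|\lesssim\log N$. In particular, the total variation of $A$ is $\lesssim\sup|A|\log N$.

Sum the increments of $A$ and apply (B2) to the oscillating term. Since $|r_m|/\sin\kappa_m\lesssim\hbar\delta^{-3/2}\lesssim N^{-0.1}$, we find $|A_m-A_{m'}|\lesssim N^{-0.1}\log N\,\sup|A|$ on each interval of $G$. The eigenvector has definite parity, so $|A|$ is the same on mirror intervals. Absorbing a constant phase into $\Phi$,

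$$u_m^2=\frac{|A|^2}{2v_m}\big[1-\cos2\Phi_m+O(N^{-c})\big],\qquad m\in G .$$

**2. Outside $G$.** For trapped energies let $z_-=\sqrt{\zeta_-}$, which is of order $\sqrt\Delta$. On $|z_m|\le3z_-/4$ we have $Q\le-c\Delta$, and hence $\frac12|x_m+x_{m-1}|\ge a_m+a_{m-1}+c\Delta$. So $\cosh(c'\sqrt\Delta\,m)$ is a supersolution for $|u_m|$ when $c'$ is small. The maximum principle gives

$$|u_m|\lesssim e^{-cN\Delta}\qquad\text{for }|z_m|\le z_-/2. \tag{B3}$$

For the remaining sites define $F_m=a_m^2(u_m^2+u_{m+1}^2)-a_mx_mu_mu_{m+1}$. Multiplying (B1) by $a_mu_{m+1}-a_{m-1}u_{m-1}$ gives the exact identity

$$F_m-F_{m-1}=\frac\hbar4Q'(z_m)\,u_m^2. \tag{B4}$$

The quantity $F$ vanishes at both ends of the chain, and it is negligible at $z_-/2$ by (B3). At the edges of $G$ we have $4F=v|y|^2\lesssim\sqrt\delta|A|^2$. On each remaining interval $Q'$ has one sign and $|Q'|\gtrsim\sqrt{|\Delta|}$. Summing (B4) therefore yields

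$$\sum_{m\notin G}u_m^2\lesssim\frac{|A|^2}\hbar\sqrt{\frac\delta{|\Delta|}}+e^{-cN|\Delta|},$$

where $\sqrt{\delta/|\Delta|}\le N^{-1/40}$.

**3. Normalization.** The region $0<Q<\delta$ contributes $O(\sqrt{\delta/|\Delta|})$ to $Z$. On $G$, the relative change of $Q$ between neighboring sites is $O(\hbar/\delta)$. Hence $\sum_G\hbar/v_m=Z+O(N^{-c})$, with $Z\ge c$. By (B2), $\sum_G(\hbar/v_m)\cos2\Phi_m=O(\hbar/\delta)$.

Normalization now gives $|A|^2=(2\hbar/Z)(1+O(N^{-c}))$. Define $q_n(m)=\hbar/(Zv_m)$ on $G$, and $q_n(m)=0$ elsewhere. Uniformly in $n\in\mathcal W$,

$$\sum_m\big|u_n^2-q_n(1-\cos2\Phi_n)\big|\lesssim N^{-c},\qquad\|q_n/\hbar-\rho_{\varepsilon_n}\|_{L^1}\lesssim N^{-c}. \tag{B5}$$

From here on, $\Phi_n(m)$ is the phase of the $n$-th eigenvector.

**4. Averaging over levels.** Define

$$T_{nn'}=\sum_m(|m|+1)\,q_nq_{n'}\,e^{2i(\Phi_n-\Phi_{n'})} .$$

The factorized form of $Q$ gives $T_{nn}\lesssim\int_G(|z|+\hbar)\,dz/Q\lesssim\log N$. By Cauchy-Schwarz, $|T_{nn'}|\lesssim\log N$ for all pairs.

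For two levels on the same bond, the definition of $\kappa$ gives

$$\tan\frac{\kappa-\kappa'}2=\frac{\varepsilon_n-\varepsilon_{n'}}{v+v'},$$

which is $O(N^{-0.15})$ in the window. If $|\varepsilon_n-\varepsilon_{n'}|\ge N^{-0.6}$, Eq. (B2) then yields

$$|T_{nn'}|\lesssim\frac\hbar{\sqrt\delta\,|\varepsilon_n-\varepsilon_{n'}|}\lesssim N^{-0.1}.$$

The other pairs have total weight $O(N^{-c})$ by (9). Since $\sum_m(|m|+1)^{-1}\lesssim\log N$, Cauchy-Schwarz gives

$$\Big(\sum_m\Big|\sum_nw_nq_ne^{2i\Phi_n}\Big|\Big)^2\lesssim\log N\sum_{n,n'}w_nw_{n'}|T_{nn'}|\lesssim N^{-c}.$$

With (B5), this proves (10). In the same way,

$$\Big(\sum_m\max_nw_nq_n\Big)^2\lesssim\log N\sum_nw_n^2T_{nn}\lesssim N^{-c},$$

which together with (B5) proves (11).

## Appendix C: Lower bound on near-resonances

**1. Quantization rule.** We use the known exact mapping to a particle on a ring [17]. On functions $\sum_m\binom N{j+m}^{1/2}u_me^{im\phi}$, the Hamiltonian acts as $-g\partial_\phi^2+\sin\phi\,\partial_\phi-j\cos\phi$. Writing such an eigenfunction as $e^{-\cos\phi/2g}\chi$ gives

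$$-\frac{\tilde\alpha\hbar^2}2\chi''+V\chi=\varepsilon\chi,\qquad V=\frac{\sin^2\phi}{2\tilde\alpha}-\cos\phi,$$

with $\chi(\phi+2\pi)=(-1)^N\chi(\phi)$ and $\tilde\alpha=\alpha/(1-\hbar/2)$.

Let $I(\varepsilon,\alpha)=\frac1{2\pi}\oint\sqrt{2(\varepsilon-V)/\alpha}\,d\phi$ be the action at $\hbar=0$, and let $\varepsilon=f(I,\alpha)$ be its analytic inverse. For every $M$, the levels near a regular energy satisfy

$$\varepsilon_n=f_M(\hbar\mu_n,\alpha,\hbar)+O(\hbar^M). \tag{C1}$$

Here $f_M$ is smooth, $f_M(I,\alpha,0)=f(I,\alpha)$, and the $\mu_n$ are distinct and differ by integers. In the trapped case only even levels are counted. We do not need the remainder to be uniform in $\alpha$.

For $|\varepsilon|<1$ the particle moves in a single well, and (C1) is the Bohr-Sommerfeld rule to all orders [18]. That rule says that the levels correspond one to one to the solutions of $I+\hbar I_1+\hbar^2I_2+\dots\in\hbar(\mathbb Z+\frac12)$. The $I_l$ are built from energy derivatives of orbit integrals of derivatives of the Hamiltonian, so they are smooth in $(\varepsilon,\alpha)$.

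For trapped energies $\varepsilon>\max V=1$, and there are no turning points. In the basis of WKB solutions of high enough order, the monodromy matrix is $\mathrm{diag}(e^{\pm2\pi iI_M/\hbar})+O(\hbar^M)$, with $I_M=I+O(\hbar)$ smooth. It must have the eigenvalue $(-1)^N$, which gives (C1) with $\mu_n\in j+\mathbb Z$.

Two even levels cannot share the same $\mu$. Their energies would differ by $O(\hbar^M)$, so the solutions with $\chi(0)=1$, $\chi'(0)=0$ would nearly coincide, contradicting orthogonality.

**2. Independence of derivatives.** *For each fixed $I$, the functions $\alpha\mapsto\partial_I^pf(I,\alpha)$, $p=1,2,\dots$, are linearly independent.*

To see this, put $I_c(\alpha)=\frac4\pi\int_0^{\min(1,\alpha^{-1/2})}\sqrt{1-u^2}\,du$. Direct integration shows that non-trapped energies correspond to $0<I<2I_c(\alpha)$, and trapped energies to $I_c(\alpha)<I<1$. At fixed $I$, the allowed $\alpha$ thus form an interval, and at one of its ends, with $\alpha>1$, the orbit reaches the separatrix.

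The maximum of $V$ is then nondegenerate. So $\partial_\varepsilon I=B_1\log(1/|\Delta|)+B_2$, with $B_1>0$ and $B_2$ analytic in $(\varepsilon,\alpha)$. Applying $\partial_I=(\partial_\varepsilon I)^{-1}\partial_\varepsilon$ repeatedly gives

$$|\partial_If|\asymp|\log|\Delta||^{-1},\qquad|\partial_I^pf|\asymp|\Delta|^{1-p}\,|\log|\Delta||^{-p-1}\quad(p\ge2).$$

These growth rates are all different, which proves independence. By analyticity it holds on every subinterval of $\alpha$.

**3. Measure estimate.** Fix $s$ and a compact rectangle in either $(I,\alpha)$ domain. Consider

$$D(\alpha)=\sum_\mu\nu_\mu f_M(\hbar\mu,\alpha,\hbar),$$

with integer $\nu\ne0$, $\sum\nu_\mu=0$ and $\sum|\nu_\mu|\le2s$. Suppose that the points $\hbar\mu$ lie in the $I$-range of the rectangle, within $N^{-0.4}$ of one of them, $I_*$. This includes all combinations of levels from $\mathcal W$. Taylor expansion gives

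$$D=\sum_{p=1}^{5s}d_p\,\partial_I^pf_M(I_*,\alpha,\hbar)+O(N^{-2s-0.4}),\qquad d_p=\frac1{p!}\sum_\mu\nu_\mu(\hbar\mu-I_*)^p .$$

The same holds for any fixed number of $\alpha$-derivatives. Each $p!\,d_p/\hbar^p$ is an integer. By the Vandermonde determinant, one of them with $p<2s$ is nonzero. So $|d|\gtrsim N^{-2s}$, and the remainder is $o(|d|)$.

Apply step 2 and compactness in $(I_*,\alpha,d/|d|)$. There are $r\ge1$ and $c>0$, independent of $M$, such that for large $N$

$$\max_{0\le l\le r}|\partial_\alpha^lD|\ge c|d|,\qquad\max_{0\le l\le r+1}|\partial_\alpha^lD|\le C|d| .$$

The $\alpha$ interval thus splits into boundedly many pieces, on each of which one derivative of order at most $r$ stays above $c|d|/2$ in modulus. The standard sublevel bound [19] states that $|F^{(l)}|\ge1$ on an interval, with $l\ge1$, implies $\mathrm{meas}\{|F|\le\eta\}\le C_l\eta^{1/l}$. Hence $|D|\le\eta|d|$ only on a set of measure $O(\eta^{1/r})$.

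There are $O(N^{2s})$ choices of $\nu$. With $\eta=N^{-r(2s+2)}$, the total excluded measure is $O(N^{-2})$, which is summable in $N$. By the Borel-Cantelli lemma, for almost every $\alpha$ and all large $N$, every such $D$ obeys $|D|\gtrsim N^{-2s-r(2s+2)}$.

Taking $M$ larger than this exponent in (C1) gives (17). Countably many rectangles and values of $s$ cover all cases.
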